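\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[teo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pe}{\mathbb{P}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\ev}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On holomorphic functions with Pfaffian real part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real analytic function is Pfaffian if it arises from a triangular system of first order polynomial differential equations. We determine the holomorphic functions, in any number of variables, whose real and imaginary parts are Pfaffian on some open set: they are exactly the Liouvillian functions. This solves the local form of a problem of Freitag. We also describe, at generic points, all holomorphic functions definable in the Pfaffian closure of the real field: they are obtained from polynomials by composition, inversion and quadratures. Both results come from the vanishing of the curvature of a pencil of integrable $1$-forms attached to a Levi-flat foliation. As an application, a codimension one foliation on a complex projective space has a Liouvillian first integral as soon as one piece of one transcendental leaf is definable in the Pfaffian closure.
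\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\R^{N}$ be a connected open set with coordinates $x=(x_1,\ldots,x_N)$. A sequence of real analytic functions $g_1,\ldots,g_r:V\to\R$ is a \emph{Pfaffian chain} if
\begin{equation}\label{eq-chain}
\frac{\partial g_i}{\partial x_j}\in\R[x,g_1,\ldots,g_i]\qquad\text{for all } i,j.
\end{equation}
The elements of $\R[x,g_1,\ldots,g_r]$ are then called \emph{Pfaffian functions}. If the ring in \eqref{eq-chain} is replaced by its field of fractions, we speak of a \emph{rational chain}. Khovanskii \cite{khovanskii} proved that systems of Pfaffian equations obey explicit B\'ezout bounds. His proof rests on Rolle's theorem, so it applies to a holomorphic function only through the real and imaginary parts. This is how it is used, for instance, in the work of Binyamini and Novikov on Wilkie's conjecture \cite{binyamini-novikov}. One would therefore like to know which holomorphic functions are within reach of the theory.

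The first example is $e^{z}$, whose real and imaginary parts are Pfaffian on the strip $|\im z|<\pi$, although not on $\C$. Since the domain matters, an answer in terms of differential equations must allow it to shrink, and we always do so. Macintyre \cite{macintyre} showed that primitives of algebraic functions have locally Pfaffian real and imaginary parts. By inversion this leads to Pfaffian definitions of the graphs of elliptic functions; see also \cite{jones-schmidt}. In the other direction, Freitag \cite{freitag} excluded the non-algebraic solutions of strongly minimal equations of order at least two. He posed the problem of finding necessary and sufficient conditions, in differential algebraic terms, for the real and imaginary parts of a holomorphic function to be Pfaffian \cite[Sect.~3.4]{freitag}, and left it open even for equations of order one. Recently Freitag, Jimenez and Nagloo \cite{fjn} obtained criteria for a holomorphic function to belong to a \emph{complex} Pfaffian chain. They note that their methods seem to have no direct consequence for real and imaginary parts.

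A more flexible notion is definability in the \emph{Pfaffian closure} $\PP$ of the real field, the o-minimal structure constructed by Speissegger \cite{speissegger}. Here one may solve Pfaffian equations whose coefficients are functions already defined, implicitly or otherwise, and repeat the process. Definability is always understood with real parameters. The question of which holomorphic functions are locally definable in a given structure goes back to Wilkie \cite{wilkie}. He answered it at generic points for structures generated by restrictions of \emph{holomorphic} functions, and his description fails at special points \cite{jkls}. The structure $\PP$ is generated by real objects, so his theorem does not apply to it.

We begin with this second question. Let $\I$ be the smallest class of holomorphic germs, at all points of all spaces $\C^m$, that contains the polynomials and is closed under:
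\begin{itemize}
\item \emph{composition};
\item \emph{inversion}: if the components of a germ of biholomorphism are in $\I$, so are those of its inverse;
\item \emph{quadrature}: if all first partial derivatives of a germ are in $\I$, so is the germ.
\end{itemize}

\begin{maintheorem}\label{teo-closure}
Every germ in $\I$ is definable in $\PP$. Conversely, if a holomorphic function on an open set $U\subset\C^n$ is locally definable in $\PP$, then its germs at the points of a dense open subset of $U$ belong to $\I$.
\end{maintheorem}

The proof is given in Sect.~\ref{section-closure}. Its main idea is taken from the classification of Levi-flat foliations by Fern\'andez-P\'erez, Mol and Rosas \cite{fmr}. They observed that a real foliation of codimension one tangent to a holomorphic foliation of codimension one gives, after complexification, a pencil of integrable $1$-forms with a mirror symmetry. The curvature of this pencil, in the sense of Cerveau \cite{cerveau}, then governs the holomorphic foliation. They later applied their classification to invariant Rolle-pfaffian hypersurfaces \cite{fmr2}. In our problem no such hypersurface is given. We have instead, by a theorem of Lion and Speissegger, a flag of real foliations on an auxiliary variety with no complex structure. We show that the first member of the flag that imposes a relation on the differentials of holomorphic and antiholomorphic functions is Levi-flat relative to the preceding member, and that its pencil has zero curvature (Sect.~\ref{section-pencil}). This yields one holomorphic equation that is solvable by quadratures, and the argument can be repeated.

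Recall that a holomorphic function is \emph{Liouvillian} if, on some connected open set, it belongs to the top of a tower $\C(z_1,\ldots,z_n)=F_0\subset\cdots\subset F_s$ of fields of meromorphic functions, where $F_k=F_{k-1}(u_k)$ and either $u_k$ is algebraic over $F_{k-1}$, or one of $du_k$, $du_k/u_k$ has its coefficients in $F_{k-1}$. Our main result solves the local form of Freitag's problem:

\begin{maintheorem}\label{teo-main}
For a holomorphic function $f$ on a connected open set $U\subset\C^n$, $n\geq1$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\re f$ and $\im f$ are Pfaffian on some non-empty open subset of $U$;
\item on some non-empty open subset of $U$, $\re f$ is algebraic over the field generated by the real coordinates and a rational chain;
\item $f$ is Liouvillian.
\end{enumerate}
\end{maintheorem}

The proof, in Sect.~\ref{section-chains}, uses the same pencil. For a chain, three of its members have algebraic first integrals, and zero curvature becomes an algebraic addition theorem. Weierstrass's theorem leaves an additive, a multiplicative and an elliptic alternative. The first two are Liouvillian, and the third is incompatible with a rational chain. Finally, Sect.~\ref{section-global} deals with codimension one foliations on projective spaces. Theorem~\ref{teo-global} says that a single definable piece of a transcendental leaf forces a Liouvillian first integral. In particular, there are real Pfaffian functions whose holomorphic extensions are nowhere definable in $\PP$.

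\section{Differential fields, Pfaff systems and mirroring}
\label{section-preliminaries}

\subsection{Basic notation}

Let $V\subset\C^n$ be a connected open set with coordinates $z=(z_1,\ldots,z_n)$. Let $\mathcal Q(V)$ be the field of fractions of the ring of complex valued real analytic functions on $V$. It carries the complex conjugation and the set $\Delta$ of the $2n$ derivations $\partial/\partial z_j$, $\partial/\partial\bar z_j$, whose common field of constants is $\C$.

A \emph{differential field} is a subfield $K\subset\mathcal Q(V)$ that is finitely generated over $\C$ and stable under $\Delta$. It is \emph{real} if it contains $z_1,\ldots,z_n$ and is stable under conjugation. The \emph{holomorphic part} of a real differential field $K$ is
\[ L=\{h\in K;\ \bar\partial h=0\}. \]
Each element of $L$ is a holomorphic function outside a proper real analytic subset of $V$. Subextensions of finitely generated field extensions are finitely generated, so $L$ and its conjugate $\bar L$ are differential fields.

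\subsection{Pfaff systems}

As in the work of Ax \cite{ax}, we use K\"ahler differentials. Let $\Omega_K$ be the space of differentials of $K$ over $\C$. We write $\delta$ for its exterior derivative and keep $d$ for the usual one on $V$. Geometrically, $\Omega_K$ is the space of rational $1$-forms on a variety with function field $K$, in which $V$ sits as a Zariski dense leaf.

For a subfield $F\supset\C$ of $K$, the map $K\otimes_F\Omega_F\to\Omega_K$ is injective. We write $KS$ for the $K$-span of a subspace $S\subset\Omega_F$, and $\Omega_{K/F}=\Omega_K/K\Omega_F$. Elements of $K$ are algebraically independent over $F$ if and only if their differentials are linearly independent in $\Omega_{K/F}$.

A subspace $S\subset\Omega_K$ is \emph{integrable} if $\delta S\subset S\wedge\Omega_K$. In this case $\delta$ descends to the exterior algebra of $\Omega_K/S$, and a congruence \emph{modulo $S$} means an equality in this algebra. Integrability is preserved by sums and by extension of the field.

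Restriction to the leaf is the $K$-linear map
\[ \ev:\Omega_K\to\bigoplus_j\,(K\,dz_j\oplus K\,d\bar z_j),\qquad \ev(a\,\delta b)=a\,db. \]
Put $N_K=\ker\ev$. Since $\ev$ transforms $\delta$ into $d$ and the kernel of $\wedge^2\ev$ is $N_K\wedge\Omega_K$, the space $N_K$ is integrable. Each $D\in\Delta$ has a Lie derivative $\Lie_D=i_D\delta+\delta i_D$, given on $\Omega_K$ by
\[ \Lie_D(a\,\delta b)=(Da)\,\delta b+a\,\delta(Db). \]
The contraction $i_D$ vanishes on $N_K$. Hence \emph{every integrable subspace of $N_K$ is stable under $\Lie_D$}.

\subsection{Mirroring and complexification}

Let $K$ be a real differential field with holomorphic part $L$. Conjugation acts on $\Omega_K$ by $a\,\delta b\mapsto\bar a\,\delta\bar b$. It plays the role of the mirror operator of \cite{fmr}. We call a subspace \emph{real} if it is stable under this action.

\begin{lem}\label{lem-product}
The sum $H=K\Omega_L+K\Omega_{\bar L}\subset\Omega_K$ is direct.
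\end{lem}

\begin{proof}
Suppose that $\sum_k a_k\bar b_k=0$, where $a_k,b_k\in L$ and the $a_k$ are linearly independent over $\C$. Work near a point at which all these functions are holomorphic, and put $b_k^*(w)=\overline{b_k(\bar w)}$. The holomorphic function $\sum_k a_k(z)b_k^*(w)$ vanishes for $w=\bar z$, hence identically. Fixing $w$, we get $b_k=0$ for all $k$. Thus $L$ and $\bar L$ are linearly disjoint over $\C$. The union of a transcendence basis of $L$ and one of $\bar L$ is then algebraically independent, which proves the lemma.
\end{proof}

The map $\ev$ sends the two summands of $H$ to forms of types $(1,0)$ and $(0,1)$. Therefore
\begin{equation}\label{eq-NH}
N_K\cap H=KN_L\oplus KN_{\bar L}.
\end{equation}

\section{The pencil of a relative Levi-flat form}
\label{section-pencil}

We keep $K$, $L$ and $H$ as above. The next result is the main tool in both theorems. It is a relative version of the pencil construction in \cite[Sect.~5]{fmr}. In that paper non-zero curvature leads to a first integral. Here the presence of a Zariski dense leaf rules this alternative out.

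\begin{prop}\label{prop-pencil}
Let $P\subset N_L$ be an integrable $L$-subspace. Let $S\subset S'\subset N_K$ be real integrable subspaces such that
\[ \dim S'/S=1,\qquad S\cap H=KP\oplus K\bar P,\qquad S'\cap H\neq S\cap H. \]
Then there exist $\sigma\in N_L\setminus P$, $\theta\in\Omega_L$ and $a\in K^*$ such that
\begin{equation}\label{eq-affine}
\delta\sigma\equiv\theta\wedge\sigma,\qquad \delta\theta\equiv0\pmod P,
\end{equation}
and
\begin{equation}\label{eq-levi}
S'=S+K(\sigma+a\bar\sigma),\qquad \frac{\delta a}{a}\equiv\theta-\bar\theta\pmod S.
\end{equation}
\end{prop}

\begin{proof}
We compute in $\Omega=\Omega_K/S$, on which $\delta$, $\ev$, conjugation and the Lie derivatives are all defined. Put $A=\Omega_L/P$. By hypothesis $\Omega$ contains the direct sum $KA\oplus K\bar A$, where $KA=K\otimes_LA$, and this sum contains the line $S'/S$. The exterior algebra of $A$ embeds in that of $\Omega$, compatibly with $\delta$.

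\smallskip
\noindent\underline{Step 1.} \emph{The holomorphic form.} The line $S'/S$ is real, so it is spanned by a form $\eta+\bar\eta$ with $0\neq\eta\in KA$. For $D\in\Delta$, the operator $\Lie_D$ preserves this line, $KA$ and $K\bar A$. Hence it preserves $K\eta$. Fix a basis of $A$ and write $\eta=\phi\sigma$, where $\phi\in K^*$ and one coordinate of $\sigma$ is $1$. For $D=\partial/\partial\bar z_j$, the operator $\Lie_D$ vanishes on $A$, so it acts on $KA$ by differentiating coordinates. Then $\Lie_D\sigma$ is a multiple of $\sigma$ whose chosen coordinate is $0$, that is, $\Lie_D\sigma=0$. All coordinates of $\sigma$ are therefore in $L$, and $\sigma\in A$.

Put $a=\bar\phi/\phi$ and $\tau=a\bar\sigma$. The line $S'/S$ is spanned by $\varpi=\sigma+\tau$. Separating types in $\ev(\varpi)=0$, we get $\ev(\sigma)=\ev(\bar\sigma)=0$.

\smallskip
\noindent\underline{Step 2.} \emph{The pencil.} Since $S'$ is integrable,
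\[ \delta\varpi=\delta\sigma+\delta a\wedge\bar\sigma+a\,\delta\bar\sigma\ \in\ \varpi\wedge\Omega . \]
Choose a linear map $\Omega\to KA/K\sigma$ that extends the quotient map of $KA$ and vanishes on $K\bar A$. Applying it to this relation, we see that $\delta\sigma$ has zero image in $\wedge^2(KA/K\sigma)$. Hence $\delta\sigma=\beta\wedge\sigma$ for some $\beta\in A$, and $\delta\tau=(\bar\beta+\delta a/a)\wedge\tau$. Thus $\sigma$, $\tau$ and $\sigma+\tau$ are all integrable, and we have the pencil condition
\[ 0=\delta\varpi\wedge\varpi=\Big(\beta-\bar\beta-\frac{\delta a}{a}\Big)\wedge\sigma\wedge\tau . \]
Consequently $\beta-\bar\beta-\delta a/a=-u\sigma+v\bar\sigma$ with $u,v\in K$. As $a\bar a=1$, conjugation changes the sign of the left side, so $v=\bar u$. Setting $\theta=\beta+u\sigma$, we obtain
\begin{equation}\label{eq-connection}
\frac{\delta a}{a}=\theta-\bar\theta,\qquad \delta\sigma=\theta\wedge\sigma,\qquad \delta\tau=\theta\wedge\tau .
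\end{equation}
The $2$-form $\delta\theta$ is the curvature of the pencil.

\smallskip
\noindent\underline{Step 3.} \emph{The curvature vanishes.} Differentiating $\delta\sigma=\beta\wedge\sigma$ gives $\delta\beta=\gamma\wedge\sigma$ for some $\gamma\in A$. Then
\[ \delta\theta=\rho\wedge\sigma,\qquad\text{where }\ \rho=\gamma+u\beta+\delta u . \]
Differentiating the last equation in \eqref{eq-connection} gives $\delta\theta\wedge\tau=0$. Hence $\rho\in K\sigma+K\bar\sigma$, and so
\[ 0=\ev(\rho)=\ev(\gamma)+u\,\ev(\beta)+du . \]
The forms $\ev(\gamma)$ and $\ev(\beta)$ have type $(1,0)$. It follows that $\bar\partial u=0$, that is, $u\in L$. Thus $\theta$ and $\rho$ belong to $A$. Since $KA\cap(K\sigma+K\bar\sigma)=K\sigma$, we conclude that $\delta\theta=0$. It remains only to lift $\sigma$ and $\theta$ to $\Omega_L$.
\end{proof}

A \emph{real flag} on $K$ is a sequence $0=N_0\subset N_1\subset\cdots\subset N_k=N_K$ of real integrable subspaces with $\dim N_j/N_{j-1}\leq1$. An \emph{affine flag} on $L$ is a basis $\sigma_1,\ldots,\sigma_m$ of $N_L$, together with forms $\theta_1,\ldots,\theta_m\in\Omega_L$, such that
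\begin{equation}\label{eq-flag}
\delta\sigma_l\equiv\theta_l\wedge\sigma_l,\qquad\delta\theta_l\equiv0\pmod{P_{l-1}}\qquad(l=1,\ldots,m),
\end{equation}
where $P_l=L\sigma_1+\cdots+L\sigma_l$ and $P_0=0$. By induction, each $P_l$ is integrable.

\begin{cor}\label{cor-flag}
If a real differential field has a real flag, then its holomorphic part has an affine flag.
\end{cor}

\begin{proof}
Suppose that independent forms $\sigma_1,\ldots,\sigma_{l-1}\in N_L$ satisfying \eqref{eq-flag} have been found, and that $P=P_{l-1}\neq N_L$. The spaces $S_j=N_j+KP+K\bar P$ are real and integrable. We have $S_0\cap H=KP\oplus K\bar P$, while $S_k\cap H$ is larger by \eqref{eq-NH}. Let $j$ be the first index at which $S_j\cap H$ increases. Proposition~\ref{prop-pencil}, applied to $S_{j-1}\subset S_j$, gives $\sigma_l$ and $\theta_l$.
\end{proof}

\section{Holomorphic functions definable in the Pfaffian closure}
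\label{section-closure}

This section is devoted to Theorem~\ref{teo-closure}. We use the following known properties of $\PP$.
\begin{enumerate}[label=(P\arabic*)]
\item $\PP$ is o-minimal, and a primitive of a definable closed $C^1$ form on a ball is definable \cite{speissegger}.
\item $\PP$ has analytic cell decomposition \cite{ls2000}.
\item Every set definable in $\PP$ is a coordinate projection of a finite union of sets of the form $B\cap W_k\subset\R^N$, with $B$ semialgebraic and $(W_0,\ldots,W_k)$ a nested Rolle leaf over the real field \cite[Main Theorem and Cor.~1]{ls2010}.
\end{enumerate}
Of a nested Rolle leaf we need only the following. The set $W_0$ is a semialgebraic $C^2$ manifold. It carries semialgebraic $C^1$ distributions $TW_0=\D_0\supset\D_1\supset\cdots\supset\D_k$, each of codimension one in the preceding one. Each $W_j$, $j\geq1$, is a closed embedded hypersurface of $W_{j-1}$ and an integral manifold of $\D_j$, meaning that $T_pW_j=\D_j(p)$ for $p\in W_j$.

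The distributions $\D_j$ need not be integrable. We correct this by restricting to a Zariski closure, using the stratification argument that is customary in Khovanskii theory \cite{moussu-roche}.

\begin{prop}\label{prop-real-flag}
Let $f$ be holomorphic and definable in $\PP$ on a ball of $\C^n$. Then, on some smaller ball, $f$ belongs to a real differential field that has a real flag.
\end{prop}

\begin{proof}
Apply (P3) to the graph of $f$, and let $x:\R^N\to\R^{2n}=\C^n$ be the projection to the domain. For one of the sets $B\cap W_k$, the image under $x$ has non-empty interior. By definable choice and (P2), there is an analytic section $s:V\to B\cap W_k$ of $x$ over a ball $V$. Among all such analytic sections, definable or not, choose one for which the Zariski closure $X\subset\R^N$ of $s(V)$ has the smallest dimension. The set $X$ is irreducible and does not change when $V$ shrinks. Since $B\cap W_k$ projects into the graph of $f$, two of the components of $s$ are $\re f$ and $\im f$.

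Outside a proper algebraic subset, $X$ is a finite disjoint union of connected Nash manifolds, open in $X$, each contained in or disjoint from $B\cap W_0$. We can arrange that, on those contained in $B\cap W_0$, the distributions $\E_j=\D_j\cap TX$ are Nash and have constant rank. After shrinking $V$, the image $s(V)$ lies in one of these manifolds, say $X_0$. On it $\E_0=TX_0$, and $\E_j$ has codimension at most one in $\E_{j-1}$. The zero set of a non-zero Nash function on $X_0$ lies in a proper algebraic subset of $X$. Hence
\begin{equation}\label{eq-dense}
\text{a Nash function on $X_0$ that vanishes on $s(V)$ is zero.}
\end{equation}

We claim that, near each $p\in s(V)$, the set $Z_j=W_j\cap X_0$ is an integral manifold of $\E_j$. This is clear for $j=0$. Assume it for $j-1$. If $\E_j\neq\E_{j-1}$, then $Z_{j-1}$ is transverse to $W_j$ inside $W_{j-1}$, and the claim follows. If $\E_j=\E_{j-1}$, then $Z_{j-1}$ is tangent to $\D_j$. The manifolds $W_{j-1}$ and $W_j$ are $C^2$, since their tangent fields are $C^1$. In a chart $(\xi,t)$ of $W_{j-1}$ with $W_j=\{t=0\}$, the distribution $\D_j$ is given by $dt=\sum b_i\,d\xi_i$, where the $b_i$ are $C^1$ and vanish for $t=0$. By uniqueness for ordinary differential equations, a path tangent to $\D_j$ that starts at $p$ stays in $\{t=0\}$. So $Z_j=Z_{j-1}$ near $p$, and the claim is proved. As integral manifolds of analytic distributions, the $Z_j$ are analytic near $p$.

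The Frobenius condition for a distribution holds at every point of an integral manifold. Thus it holds for $\E_j$ along $s(V)$, and then everywhere on $X_0$ by \eqref{eq-dense}.

Next, $\E_k$ has rank $2n$. Indeed, $x:Z_k\to\R^{2n}$ has the section $s$, so it is a submersion at $p$. If $\dim Z_k>2n$, complete $x$ to a chart of $Z_k$ at $p$ by coordinates $t_1,\ldots,t_q$ of $\R^N$, $q\geq1$. Near $p$, the set $Z_k\cap\{t=t(p)\}$ is the image of an analytic section of $x$ with values in $B\cap W_k$. It lies in the proper algebraic subset $\{t_1=t_1(p)\}$ of $X$, contrary to the choice of $s$. So $s(V)$ is an integral manifold of $\E_k$.

Let $K$ be the field generated over $\C$ by the coordinates of $\R^N$ and the entries of the orthogonal projections onto the $\E_j$, all regarded as functions on $X_0$. It is a finite extension of $\C(X)$, so $\Omega_K$ is the space of $1$-forms on $X_0$ with coefficients in $K$. By \eqref{eq-dense}, composition with $s$ embeds $K$ in $\mathcal Q(V)$. The image is stable under conjugation and contains $z$ and $f$. The lifts to $\E_k$ of the coordinate vector fields of $\R^{2n}$ have coefficients in $K$ and are tangent to $s(V)$, so $K$ is stable under $\Delta$. Finally $\ev=s^*$, whose kernel is the annihilator of $\E_k$. The annihilators of $\E_0,\ldots,\E_k$ in $\Omega_K$ form a real flag.
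\end{proof}

We record some elementary properties of $\I$. Inverting $(x,y)\mapsto(x,xy)$ shows that it contains $1/x$. Hence it contains $\log$ and $\exp$. By induction on the construction of a germ, using the chain rule and Cramer's rule, $\I$ is closed under partial differentiation. Moreover, a germ of submanifold defined by equations in $\I$ with independent differentials has a parametrization with components in $\I$. To see this, complete the equations to a coordinate system by linear functions and invert.

\begin{prop}\label{prop-integration}
Let $L\subset\mathcal Q(V)$ be the holomorphic part of a real differential field, and suppose that $L$ has an affine flag. Then the germs of any $f\in L$ at the points of a dense open subset of $V$ belong to $\I$.
\end{prop}

\begin{proof}
Choose a smooth affine variety $Y$ with function field $L$; its dimension is $n+m$. After removing a hypersurface, we may assume that $z$, $f$ and all forms and coefficients involved in \eqref{eq-flag} are regular, and that $\sigma_1,\ldots,\sigma_m,\delta z_1,\ldots,\delta z_n$ is a coframe of $Y$. The generators of the coordinate ring of $Y$ define a holomorphic map $s$ from a dense open subset of $V$ to $Y$, with $z\circ s=\mathrm{id}$ and $s^*\sigma_l=0$. Fix a point $p$ in its image.

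We construct germs of immersions $\psi_l:(\C^{n+m-l},0)\to(Y,p)$, with components in $\I$, such that $\psi_l^*\sigma_1=\cdots=\psi_l^*\sigma_l=0$. Let $\psi_0$ be a parametrization of $(Y,p)$ as above. Given $\psi=\psi_{l-1}$, equations \eqref{eq-flag} show first that $\psi^*\theta_l=dG$ for some $G\in\I$, and then that $e^{-G}\psi^*\sigma_l$ is closed. This last form does not vanish at $0$. It is therefore the differential of a submersion $h\in\I$ with $h(0)=0$. We obtain $\psi_l$ by composing $\psi$ with a parametrization of $\{h=0\}$ with components in $\I$.

Both $\psi_m$ and $s$ parametrize the $n$-dimensional integral manifold of $\sigma_1=\cdots=\sigma_m=0$ through $p$. Hence $s=\psi_m\circ(z\circ\psi_m)^{-1}$ has its components in $\I$. Since $f$ is a polynomial in these components, the result follows.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{teo-closure}.}
Germs definable in $\PP$ include the polynomials and are closed under composition and inversion. They are closed under quadrature by (P1), applied to real and imaginary parts. This proves the first assertion. Now let $f$ be holomorphic and locally definable on $U$. By Proposition~\ref{prop-real-flag}, Corollary~\ref{cor-flag} and Proposition~\ref{prop-integration}, every ball in $U$ contains a non-empty open set at whose points the germs of $f$ are in $\I$. The union of these sets is open and dense. \qed

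\begin{example}\label{ex-implicit}
The function $\wp$ is locally the inverse of a primitive of an algebraic function, and Lambert's function is the inverse of $ze^z$. Their generic germs are in $\I$. It is well known that neither function is Liouvillian. So the classes described by Theorems~\ref{teo-closure} and \ref{teo-main} are different: these two functions are definable in $\PP$ near generic points, but their real parts are nowhere Pfaffian.
\end{example}

\section{Holomorphic functions with Pfaffian real part}
\label{section-chains}

We first describe how Liouvillian functions give Pfaffian chains. This is the elementary half of Theorem~\ref{teo-main}, and it follows the pattern of \cite{macintyre}.

\begin{example}\label{ex-liouvillian}
Let $R=\R(x,g_1,\ldots,g_r)$ be the field of a Pfaffian chain. For $q\in\R[x,g_1,\ldots,g_r]$, the function $1/q$ can be appended to the chain where $q\neq0$, because $d(1/q)=-(1/q)^2dq$. Hence, after shrinking the domain, every element of $R$ is Pfaffian, and any real analytic function $h$ whose partial derivatives lie in $R[h]$ belongs to an extension of the chain. This applies to primitives of closed forms with coefficients in $R$, and to $e^p$ and $\tan p$ for $p\in R$. It also applies when $h$ is algebraic over $R$, since then $R(h)=R[h]$.

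Now let $u$ be holomorphic. If $u$ is algebraic over $R(\sqrt{-1})$, then $\re u$ and $\im u$ are algebraic over $R$. If $du$ has coefficients in $R(\sqrt{-1})$, then $\re u$ and $\im u$ are primitives of forms with coefficients in $R$. If $du/u$ has coefficients in $R(\sqrt{-1})$, the same holds for the real and imaginary parts $p,q$ of a branch of $\log u$, and
\[ u=e^p\,\frac{1+\sqrt{-1}\tan(q/2)}{1-\sqrt{-1}\tan(q/2)} \]
on a smaller domain. By induction along a tower, a Liouvillian function has Pfaffian real and imaginary parts on some open set.
\end{example}

For the converse we need two classical facts. The algebraic closure of a field $k$ is denoted by $k^a$.

\begin{teo}[Weierstrass]\label{teo-weierstrass}
Let $\Phi$ be a non-constant holomorphic germ at $(\C,0)$ such that $\Phi(s)$, $\Phi(t)$ and $\Phi(s+t)$ are algebraically dependent over $\C$. Then $\Phi$ is algebraic over $\C(\psi)$, where $\psi(s)$ is $s$, or $e^{\mu s}$ with $\mu\in\C^*$, or the function $\wp(s)$ of some lattice.
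\end{teo}

We refer to \cite{hancock}, and to \cite{bvo} for the reduction from germs to functions meromorphic on $\C$.

\begin{lem}\label{lem-specialization}
Let $k_0\subset k$ be algebraically closed fields of characteristic zero, and let $y=(y_1,\ldots,y_m)$ be algebraically independent over $k$. Consider finitely many polynomial equations and inequations, with coefficients in $k_0(y)^a$, in some unknowns and their derivatives with respect to $y$. If they have a solution in $k(y)^a$, then they have one in $k_0(y)^a$.
\end{lem}

\begin{proof}
The solution is algebraic over $k_0(y,t)$ for some $t=(t_1,\ldots,t_p)$ in $k$, algebraically independent over $k_0$. Together with the inverses of the expressions required to be non-zero, it lies in a finite \'etale algebra over $k_0(y)^a[t,1/q]$, for some non-zero polynomial $q(t)$. This algebra is stable under the derivations $\partial/\partial y_l$. Choose $t^0\in k_0^p$ with $q(t^0)\neq0$. The ideal $(t-t^0)$ is stable under the derivations, and the quotient by it is a product of copies of $k_0(y)^a$. Projection to one factor gives the required solution.
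\end{proof}

\noindent\emph{Proof of Theorem~\ref{teo-main}.}
Clearly (a) implies (b), and (c) implies (a) by Example~\ref{ex-liouvillian}. Assume (b). Being algebraic over the field of the chain, $\re f$ can be appended to the rational chain. Then so can $\im f$, by the Cauchy--Riemann equations. We thus have real differential fields
\[ K_i=\C(z,\bar z,g_1,\ldots,g_i),\qquad i=0,\ldots,r, \]
with $f$ in the holomorphic part $L$ of $K=K_r$. All algebraic closures will be taken inside a fixed $K^a$. The derivations in $\Delta$ extend uniquely to $K^a$, with the same constants $\C$, and the $\partial/\partial\bar z_j$ vanish on $L^a$.

Consider the finite towers of subfields of $L^a$ that start at $\C(z)$ and in which each step adjoins an element $u$ that is algebraic or satisfies
\begin{equation}\label{eq-linear}
du=u\alpha+\beta,
\end{equation}
where $\alpha,\beta$ are $(1,0)$-forms with coefficients in the preceding field. Every element of $L$ that lies in such a tower is Liouvillian. Indeed, the tower lies in a finite extension of $L$, which can be realized by meromorphic functions on a smaller domain. If $u$ in \eqref{eq-linear} is transcendental over the preceding field, differentiating the equation gives $d\alpha=0$. Then $u$ is obtained by adjoining a non-zero solution $e$ of $de=e\alpha$ and the primitive $u/e$ of $\beta/e$.

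The union of all these towers is an algebraically closed field, stable under $\Delta$ and under the automorphisms of $L^a$ over $L$. It is therefore equal to $F^a$, where $F$ is its intersection with $L$. By construction,
\begin{equation}\label{eq-maximal}
\text{if $u\in L^a$ satisfies \eqref{eq-linear} with coefficients in $F^a$, then $u\in F^a$.}
\end{equation}
It suffices to prove that $F=L$. Suppose not. Then $L$ has a transcendence basis $y=(y_1,\ldots,y_m)$ over $F$ with $m\geq1$.

\smallskip
\noindent\underline{Step 1.} \emph{The pencil.} Consider the real differential fields $E_i=K_iF\bar F$, and put $P=LN_F$ and $S_i=KN_{E_i}$. The $S_i$ are real and integrable, and $\dim S_i/S_{i-1}$ is the transcendence degree of $E_i=E_{i-1}(g_i)$ over $E_{i-1}$. We have $S_0=KP\oplus K\bar P$ and $S_r=N_K$. Since $P\neq N_L$, there is by \eqref{eq-NH} a first index $j$ at which $S_j\cap H$ increases. Let $\sigma,\theta,a$ be given by Proposition~\ref{prop-pencil} for $S_{j-1}\subset S_j$. Write $E=E_{j-1}$ and $g=g_j$, so that $g$ is transcendental over $E$.

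The space $K\Omega_{E_i}$ is the direct sum of $S_i$ and the span of $\delta z,\delta\bar z$, and this span lies in $H$. Hence
\[ K\Omega_E\cap H=K\Omega_F\oplus K\Omega_{\bar F}. \]
In other words, $y$ and $y'=\bar y$ are $2m$ algebraically independent elements over $E$.

In this step and the next we compute in $\Omega_{K^a/E}$. There $\sigma$ and $\theta$ become combinations of $\delta y_1,\ldots,\delta y_m$ with coefficients in $L\subset F(y)^a$. We have $\sigma\neq0$, because $N_L\cap L\Omega_F=P$. The image of $S_j$ is spanned by $\delta g$, so \eqref{eq-levi} gives
\begin{equation}\label{eq-relative}
\delta g\in K^*\cdot(\sigma+a\bar\sigma),\qquad\frac{\delta a}{a}=\theta-\bar\theta .
\end{equation}
In particular $g$ and $a$ are algebraic over $E(y,y')$. Write $\theta=\sum\theta_l\,\delta y_l$. The system $\partial b/\partial y_l=\theta_lb$ has the non-zero solution $a$ in $k(y)^a$, where $k=E(y')^a$. By Lemma~\ref{lem-specialization} it has a non-zero solution $b\in F(y)^a=L^a$. Put
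\[ \omega=\frac{\sigma}{b},\qquad\omega'=\frac ab\,\bar\sigma . \]
The logarithmic differential of $a/b$ is $-\bar\theta$, so $a/b$ is algebraic over $E(y')$. By \eqref{eq-affine} and its conjugate, $\omega$ and $\omega'$ are closed. Thus $\omega$ is a non-zero closed algebraic form in the variables $y$, $\omega'$ is one in the variables $y'$, and by \eqref{eq-relative}
\begin{equation}\label{eq-web}
\delta g\wedge(\omega+\omega')=0,\qquad\delta g\neq0 .
\end{equation}

\smallskip
\noindent\underline{Step 2.} \emph{The addition theorem.} The field $E^a$ is algebraically closed, of characteristic zero, and has the cardinality of $\C$. For this step only, identify it with $\C$ by an abstract isomorphism. Then $g,\omega,\omega'$ can be viewed as algebraic holomorphic germs at a general point $(y_0,y_0')\in\C^m\times\C^m$. The forms $\omega$ and $\omega'$ are the differentials of submersions $s(y)$ and $t(y')$ that vanish at $y_0$ and $y'_0$. By \eqref{eq-web},
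\[ g(y,y')=\Phi\big(s(y)+t(y')\big) \]
for a non-constant holomorphic germ $\Phi$.

Take affine lines through $y_0$ and $y_0'$ on which $s$ and $t$ are local coordinates. On the product of these lines, $\Phi(s)=g(y,y_0')$, $\Phi(t)=g(y_0,y')$ and $\Phi(s+t)$ are three algebraic functions of two variables. So they are algebraically dependent. Let $\psi$ be given by Theorem~\ref{teo-weierstrass}. Since $\Phi$ is not constant, $\psi$ is algebraic over $\C(\Phi)$, and therefore $\psi(s(y))$ is an algebraic function of $y$.

Return to the field $E^a$, and use Legendre's normal form in the elliptic case. We have shown that one of the equations
\begin{equation}\label{eq-models}
\mu\omega=\delta u,\qquad\mu\omega=\frac{\delta u}{u},\qquad\mu\omega=\frac{\delta u}{v}\ \text{ with }\ v^2=u(u-1)(u-\lambda)
\end{equation}
has a solution with $u,v\in E(y)^a$ non-zero and $\mu,\lambda\in E^a$, where $\mu\neq0$ and $\lambda\neq0,1$. Apply Lemma~\ref{lem-specialization}, treating $\mu$ and $\lambda$ as unknowns with zero derivatives. We may thus suppose that $u,v\in L^a$ and $\mu,\lambda\in F^a$, and read \eqref{eq-models} in $\Omega_{L^a/F}$. Replacing $b$ by $b/\mu$, we may also suppose that $\mu=1$. Since $\omega\neq0$ in $\Omega_{K^a/E}$,
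\begin{equation}\label{eq-transcendental}
u\notin E^a .
\end{equation}

\smallskip
\noindent\underline{Step 3.} \emph{The differential equation of $u$.} Now regard $\omega=\sigma/b$ as an element of $\Omega_{L^a}/L^aP$, a space with basis $\delta z,\delta y$. By \eqref{eq-affine} we have $\delta\omega=\vartheta\wedge\omega$, where $\vartheta=\theta-\delta b/b$ is closed. By the choice of $b$, $\vartheta=\sum_\nu c_\nu\,\delta z_\nu$. The terms in $\delta y_l\wedge\delta z_\nu$ of $\delta\vartheta=0$ give $\partial c_\nu/\partial y_l=0$, so $c_\nu\in F^a$. Let $D=\partial/\partial z_\nu$ and $c=c_\nu$. As $i_D\omega=0$, we have $\Lie_D\omega=i_D(\vartheta\wedge\omega)$, that is,
\begin{equation}\label{eq-lie}
\Lie_D\omega=c\,\omega,\qquad c\in F^a .
\end{equation}
Since $D$ preserves $F$, this equation descends to $\Omega_{L^a/F}$, where we compute from now on. We examine the three models in \eqref{eq-models}.

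\smallskip
\noindent\underline{Additive alternative.} If $\omega=\delta u$, then \eqref{eq-lie} reads $\delta(Du-cu)=0$. So $Du-cu\in F^a$ for each $\nu$. By \eqref{eq-maximal} we get $u\in F^a$, contradicting \eqref{eq-transcendental}.

\smallskip
\noindent\underline{Multiplicative alternative.} If $\omega=\delta u/u$, then \eqref{eq-lie} reads $\delta(Du/u)=c\,\delta u/u$. Thus $Du/u$ is algebraic over $F^a(u)$. Taking the trace, we see that $c\,\delta u/u$ is the differential of a rational function of $u$, so its residue $c$ is zero. Hence $Du/u\in F^a$ for each $\nu$, and we reach the same contradiction.

\smallskip
\noindent\underline{Elliptic alternative.} If $\omega=\delta u/v$, differentiating the equation of $v$ gives
\[ \Lie_D\omega=\delta\Big(\frac{Du}{v}\Big)+\frac{D\lambda}{2(u-\lambda)}\,\omega . \]
By \eqref{eq-lie},
\begin{equation}\label{eq-elliptic}
\delta\Big(\frac{Du}{v}\Big)=\Big(c-\frac{D\lambda}{2(u-\lambda)}\Big)\,\omega .
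\end{equation}
Taking the trace as before, we see that the right side is the differential of a rational function on the elliptic curve $\Cu:\ v^2=u(u-1)(u-\lambda)$ over $F^a$. Its only possible pole is a double pole at $(\lambda,0)$. The rational function therefore has at most one simple pole, so it is constant. Hence both sides of \eqref{eq-elliptic} vanish, which gives $D\lambda=0$ and $Du/v\in F^a$. These two conclusions hold trivially for $D=\partial/\partial\bar z_\nu$. In particular $\lambda\in\C$.

We finish with a standard trace argument; compare the treatment of $\wp$ in \cite{fjn}. As $\Cu$ is defined over $\C$, each $D\in\Delta$ has a logarithmic derivative $\ell_D:\Cu(K^a)\to K^a$, given by $Du/v$ at points with $v\neq0$. It is a group homomorphism, and the common kernel of the $\ell_D$ is $\Cu(\C)$ \cite[Ch.~V]{kolchin}. Our point $Q=(u,v)$ satisfies $\ell_D(Q)\in F^a$ for all $D$.

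We show by descending induction that $Q\in\Cu(E_i^a)$ for all $i$. This is clear for $i=r$. Assume it for some $i\geq1$. We may suppose that $g_i$ is transcendental over $E_{i-1}$. The field $M=E_{i-1}^a(g_i)$ is stable under $\Delta$, so the automorphisms of $M^a=E_i^a$ over $M$ commute with $\Delta$. Thus the distinct conjugates $Q_1,\ldots,Q_e$ of $Q$ over $M$ all have the same logarithmic derivatives. Their sum $T$ lies in $\Cu(M)$. This group equals $\Cu(E_{i-1}^a)$, because every rational map from a line to an elliptic curve is constant. Since $eQ-T$ is killed by every $\ell_D$, it lies in $\Cu(\C)$. Hence $eQ$, and with it $Q$, belongs to $\Cu(E_{i-1}^a)$. Taking $i=j-1$ in the conclusion, we contradict \eqref{eq-transcendental}.

\smallskip
All three alternatives are impossible. Therefore $F=L$, and $f$ is Liouvillian. \qed

\section{The global case: leaves of projective foliations}
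\label{section-global}

Let $\G$ be a singular holomorphic foliation of codimension one on $\Pe^{n+1}=\Pe^{n+1}_{\C}$, $n\geq1$, defined by an integrable rational $1$-form $\omega$. It is \emph{transversely affine} if there is a rational $1$-form $\theta$ such that
\begin{equation}\label{eq-singer}
d\omega=\theta\wedge\omega,\qquad d\theta=0 .
\end{equation}
In this case $\int e^{-\int\theta}\omega$ is a Liouvillian first integral, and Singer's theorem \cite{singer} provides the converse. Outside an algebraic hypersurface, the germs of this first integral are submersions that belong to $\I$. Their local level sets are then definable in $\PP$.

To go in the opposite direction, we have to remove the congruences in \eqref{eq-flag}. We do this by a descent in the spirit of \cite{singer}.

\begin{lem}\label{lem-descent}
Suppose that $L$ has an affine flag, and let $0\neq\omega\in N_L$ satisfy $\omega\wedge\delta\omega=0$. Then $\delta\omega=\beta\wedge\omega$ for some $\beta\in\Omega_L$ with $\delta\beta=0$.
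\end{lem}

\begin{proof}
Let $k$ be the first index with $\omega\in P_k$. We prove by descending induction on $l<k$ that the conclusion holds modulo $P_l$. We have $\omega\equiv h\sigma_k$ modulo $P_{k-1}$, with $h\in L^*$. So $\beta=\theta_k+\delta h/h$ works for $l=k-1$.

Suppose that $\beta$ works modulo $P_l$, with $l\geq1$, and compute modulo $P_{l-1}$. Put $\sigma=\sigma_l$ and $\theta=\theta_l$. The forms $\sigma$ and $\omega$ are independent, and $\delta\beta\wedge\sigma=0$. Write $\delta\omega=\beta_0\wedge\omega$. Then $\beta-\beta_0\in L\sigma+L\omega$. Adding a multiple of $\sigma$ to $\beta$ preserves the equation $\delta\beta\wedge\sigma=0$, so we may assume that $\delta\omega=\beta\wedge\omega$. Then also $\delta\beta\wedge\omega=0$, and
\[ \Theta:=\delta\beta=\kappa\,\sigma\wedge\omega\qquad\text{for some }\kappa\in L. \]
If $\kappa=0$ we are done. Otherwise $\delta\Theta=0$ gives $\delta\kappa/\kappa+\theta+\beta=p\sigma+q\omega$ with $p,q\in L$. Differentiating, we find
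\[ \Theta=\delta(p\sigma)+\delta(q\omega). \]

We claim that some $\omega'=h\omega$, with $h\in L^*$, satisfies $\delta\omega'\wedge\sigma=0$. If $q\neq0$, take $\omega'=q\omega$. If $q=0$, then $\delta(p\sigma)=\Theta$ and $p\neq0$. Take $\omega'=(\kappa/p)\,\omega$; differentiating $\Theta=p\sigma\wedge\omega'$ proves the claim.

Since also $\delta\omega'\wedge\omega=0$, we have $\delta\omega'=c\,\Theta$ with $c\in L$. Then $\delta c\wedge\Theta=0$, so $\delta c\in L\sigma+L\omega$. Applying $\ev$, we get $dc=0$, that is, $c\in\C$. If $c=0$, the form $-\delta h/h$ has the required properties modulo $P_{l-1}$. If $c\neq0$, so does $\beta-\omega'/c$.
\end{proof}

Suppose now that a leaf of $\G$, not contained in an algebraic hypersurface, has a non-empty open piece definable in $\PP$. In suitable affine coordinates, a smaller piece is the graph of a definable holomorphic function $f$ on a ball of $\C^n$. This function is transcendental over $\C(z)$, so restriction to the leaf identifies $\C(\Pe^{n+1})$ with $\C(z,f)$. By Proposition~\ref{prop-real-flag} and Corollary~\ref{cor-flag}, this field is contained in a field $L$ with an affine flag. The form $\omega$ vanishes on the leaf, so it is an integrable element of $N_L$. Let $\beta$ be given by Lemma~\ref{lem-descent}.

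The form $\beta$ is a rational form on a variety $Y$ with function field $L$, and $Y$ dominates $\Pe^{n+1}$. Choose a subvariety $Y'\subset Y$, not contained in the singular set of $Y$ or in the polar set of $\beta$, on which the map to $\Pe^{n+1}$ is dominant and generically finite. The trace of $\beta|_{Y'}$, divided by the degree of this map, is a rational form $\theta$ on $\Pe^{n+1}$ that satisfies \eqref{eq-singer}. We have proved:

\begin{maintheorem}\label{teo-global}
Let $\G$ be a singular holomorphic foliation of codimension one on $\Pe^{n+1}$, $n\geq1$. If some leaf that is not contained in an algebraic hypersurface has a non-empty open piece definable in $\PP$, then $\G$ is transversely affine, and so has a Liouvillian first integral. Conversely, if $\G$ is transversely affine, then the germ of the leaf through each point outside some algebraic hypersurface is definable in $\PP$.
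\end{maintheorem}

We close with two examples. They use the standard fact that, if $\omega$ is holomorphic with zeros of codimension at least two, then the poles of a meromorphic form $\theta$ satisfying \eqref{eq-singer} are invariant by the foliation.

\begin{example}
Let $\G$ be a foliation on $\Pe^2$ with no invariant algebraic curve. By Jouanolou's theorem \cite{jouanolou}, a very general foliation of degree at least two has this property. In an affine chart, take $\omega$ polynomial with isolated zeros. A form $\theta$ as in \eqref{eq-singer} would have no poles in the chart, so it would be the differential of a polynomial. Let $t$ be a local equation of the line at infinity, and let $e>0$ be the order of the pole of $\omega$ along it. Then $\theta+e\,dt/t$ satisfies \eqref{eq-singer} for the holomorphic form $t^e\omega$ and has residue $e$ along $t=0$. This would make the line invariant. Hence no piece of any leaf of $\G$ is definable in $\PP$.
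\end{example}

\begin{example}
The solutions of the Riccati equation $u'=z-u^2$ are complex Pfaffian functions in the sense of \cite{fjn}, and its real solutions are Pfaffian on real intervals. By a classical theorem of Liouville, none of them is algebraic. So $\omega=du-(z-u^2)\,dz$ has no invariant algebraic curve in $\C^2$. A form $\theta$ as in \eqref{eq-singer} would then be $dG$, for a polynomial $G$ such that
\[ G_z+(z-u^2)\,G_u=-2u . \]
Comparing degrees in $u$ shows that this is impossible. By Theorem~\ref{teo-global}, no solution is definable in $\PP$ on any disc. The same is then true of the non-zero solutions of Airy's equation $w''=zw$, since $u=w'/w$ solves the Riccati equation. In particular, the Pfaffian closure of the real field does not have complexification in the sense of \cite{kaiser}, even at generic points.
\end{example}

\end{document}
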